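# Exact large deviations and laws of the iterated logarithm for the local times of Brownian and stable sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with explicit constants, the logarithmic upper tail and the law of the iterated logarithm for the local time of the real symmetric $\alpha$-stable sheet, for all $1<\alpha\le2$ and all numbers of parameters $N\ge2$. The rates differ from those of the additive stable process. For the Brownian sheet in $\mathbb R^d$, $2\le d<2N$, we find the sharp order of the logarithmic tail. The main tool is a multiparameter analogue of Kac's ground state formula in which only Gaussian trial states appear. It also gives exact $L^p$ small ball constants for all symmetric stable sheets when $p\le 2$.

## 1. Introduction

Fix $N\ge2$ and put $I=[0,1]^N$. For $0<\alpha\le2$, the symmetric $\alpha$-stable sheet is $X(t)=\mathsf M([0,t])$, $t\in\mathbb R_+^N$, where the random measure $\mathsf M$ satisfies $\mathbb E\exp(i\int f\,d\mathsf M)=\exp(-\int|f|^\alpha)$. For $\alpha=2$ we have $X=\sqrt2\,W$, with $W$ the standard Brownian sheet. For $\alpha>1$, let $L^x(T)$ be the continuous occupation density of $X$ on a box $T$, and put
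$$L=L^0(I),\qquad L^*=\sup_xL^x(I).$$

### Earlier work

Chen [C] treated the additive stable process $X_1(t_1)+\dots+X_N(t_N)$ in $\mathbb R^d$, a tractable local model of the sheet. He proved that its local time and its maximal local time have tails $\exp(-(c+o(1))y^{\alpha/d})$, identified $c$ variationally, and deduced laws of the iterated logarithm. He named the same question for stable sheets as a hard problem and left it open.

For sheets, the best previous estimates I know are upper bounds of the additive order, $\exp(-cy^{\alpha/d})$. They come from the moment estimates of Ehm [E] and, in the Gaussian case, from sectorial local nondeterminism [KX, AWX]. These estimates are sharp at infinitesimal scales, where they give the exact Hausdorff measure function of the level sets [Lee]. For fractional Brownian motion, existence of a tail constant was proved in [CLRS].

For small balls of the Brownian sheet, Csáki [Cs] found the exact constant in $L^2$. The order in the uniform norm was recently settled in [BNU]. For stable sheets in $L^p$, $1\le p<\infty$, the bounds in [ALL] place $-\log\mathbb P(|X|_p<\varepsilon)$ between multiples of $\varepsilon^{-\alpha}|\log\varepsilon|^{\alpha(N-1)}$ and $\varepsilon^{-\alpha}|\log\varepsilon|^{\alpha(N-1/2)}$. The authors suggest that the first is correct.

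### New results

Throughout, $Z$ is standard normal and $m_p=\mathbb E|Z|^p$. Put
$$\beta_N=\frac1{(N-1)!\,\pi^{N-1}},\qquad \psi(y)=\big(\beta_N\alpha^{N-1}\,y\,(\log y)^{N-1}\big)^\alpha,$$
$$\kappa=m_\alpha(\pi/2)^{\alpha/2}=\pi^{(\alpha-1)/2}\,\Gamma\big(\tfrac{\alpha+1}2\big).$$

**Theorem 1.** Let $1<\alpha\le2$. As $y\to\infty$,
$$\log\mathbb P(L>y)\sim\log\mathbb P(L^*>y)\sim-\kappa\,\psi(y).$$

**Theorem 2.** Let $1<\alpha\le2$ and $x\in\mathbb R$. Almost surely,
$$\limsup_{t\to\infty}\frac{(\log\log\log t)^{N-1}}{t^{N(1-1/\alpha)}(\log\log t)^{1/\alpha}}\,L^x([0,t]^N)=\frac{(N-1)!\,\pi^{N-1}}{\kappa^{1/\alpha}}.$$
The same holds for $\sup_xL^x([0,t]^N)$.

For the standard two-parameter Brownian sheet, the logarithmic tail is therefore $-\pi^{-1}y^2\log^2y$, and the constant in the law of the iterated logarithm is $2\sqrt\pi$.

These are the analogues for sheets of Theorems 1.1–1.3 of [C]. For a sheet in $\mathbb R^d$, the local time at zero on $I$ has finite mean only if $d<\alpha$, so they cover that whole range. Away from the axes we also treat the Brownian sheet in higher dimensions. There we obtain the order but not the constant.

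**Theorem 3.** Let $2\le d<2N$, and let $\mathcal L$ be the local time at zero on $[1,2]^N$ of the Brownian sheet in $\mathbb R^d$. Then
$$-\log\mathbb P(\mathcal L>y)\asymp y^{2/d}(\log y)^{4N/d-2}.$$

Thus the power of the logarithm in the Brownian case is $\min(2N,4N/d)-2$, with a transition at $d=2$.

Theorem 1 rests on a general principle. Let $\mathcal F$ be the class of functions
$$F(x)=\frac{a_0x^2}2+\int_{(0,\infty)}(1-e^{-ax^2/2})\,\omega(da),\qquad a_0\ge0,\quad\omega\ge0,\quad\int(1\wedge a)\,\omega(da)<\infty.\tag{1.1}$$
It contains $|x|^p$ for $0<p\le2$. For $H\in\mathcal F$, the Lévy sheet $S$ with exponent $H$ is defined like $X$, with $\int H(f)$ in place of $\int|f|^\alpha$. Put
$$b=\beta_N(\log n)^{N-1},\qquad S_n(t)=S(n^{1/N}t)/b.$$

**Theorem 4.** For $F,H\in\mathcal F$,
$$\lim_{n\to\infty}-\frac1n\log\mathbb E\exp\Big(-n\int_IF(S_n(t))\,dt\Big)=\mathcal E:=\inf_{\sigma>0}\mathbb E\Big[F(\sigma Z)+H\Big(\frac Z{2\sigma}\Big)\Big].$$

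For a stable process with one parameter, the corresponding limit is the ground state energy of $H(-i\,d/dx)+F$. The number $\mathcal E$ is the same energy minimized over centered Gaussian wave functions only. So the Gaussian variational approximation becomes exact as soon as $N\ge2$.

**Corollary 5.** For $0<\alpha\le2$ and $0<p\le2$, as $\varepsilon\to0$,
$$\log\mathbb P(|X|_p<\varepsilon)\sim-m_\alpha\big(m_p^{1/p}/2\big)^\alpha\,\psi(1/\varepsilon).$$

This confirms the exponent suggested in [ALL] for $p\le2$. For $\alpha=p=2$ it recovers Csáki's constant.

### Method and conventions

The expectation in Theorem 4 is an average of inverse square roots of determinants over two Poisson measures. We replace these measures, a small portion at a time, by bounded densities. This works because for $N\ge2$ the Gaussian fields that arise have only $e^{o(n)}$ essentially different variance profiles. The use of low complexity to justify a variational approximation is inspired by Chatterjee and Dembo [CD], and the replacement scheme by Lindeberg's method. As in [C], we reach the local time through its high moments.

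We write $|f|_p$ for the norm of $L^p(I)$ and $\|Y\|_n=(\mathbb E|Y|^n)^{1/n}$. We also put
$$\rho=n/b,\qquad a_n=n^{1/\alpha}/b.$$
For $H(x)=|x|^\alpha$ we have $S_n\overset d=a_nX$, and $\psi(a_n)\sim n$. Constants $c,C$ do not depend on $n$. Estimates are asserted for large $n$, after all other parameters have been fixed.

We use the following one-sided Gärtner–Ellis theorem.

**(GE)** Suppose $n^{-1}\log\mathbb Ee^{ns\zeta_n}\to\phi(s)$ for all $s>0$, with $\phi$ finite, differentiable and strictly convex. Then $n^{-1}\log\mathbb P(\zeta_n>\phi'(s))\to\phi(s)-s\phi'(s)$.

The upper bound is Chebyshev's inequality. The lower bound follows by tilting with $s'>s$ and letting $s'\downarrow s$.

## 2. Hyperbolic crosses

For $k\in\mathbb Z^N$ put $e_k(t)=e^{2\pi ik\cdot t}$, $\bar k_j=\max(1,|k_j|)$ and $\langle k\rangle=\prod_j\bar k_j$. Let $P_Q$ be the orthogonal projection of $L^2(I)$ onto the span of $\{e_k:k\in Q\}$. Functions act on $L^2(I)$ by multiplication.

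The elementary divisor estimate
$$\#\{k\in\mathbb N^m:k_1\cdots k_m\le x\}\sim x(\log x)^{m-1}/(m-1)!$$
shows that $n^{-1}\#\{k\in\mathbb Z^N:\langle k\rangle\le x\rho\}$ tends to $c_Nx$, where $c_N=2(2\pi)^{N-1}$. It also bounds this quantity by $Cx(1+\log_+x)^{N-1}$ for all $x>0$. Hence
$$\frac1n\sum_kf(\langle k\rangle/\rho)\to c_N\int_0^\infty f(x)\,dx\tag{2.1}$$
for piecewise continuous $f$ with $|f(x)|\le C\min(x^{-1/2},x^{-2})$. The points with a zero coordinate do not contribute to this limit. The divisor estimate also gives
$$\sum_{k\in\mathbb N^m}\log\big(1+z^2/(k_1\cdots k_m)^2\big)\le Cz(\log z)^{m-1},\qquad z\ge2.\tag{2.2}$$

For $M\ge2$, call $k$ *$M$-resonant* with $h$ if $1/M\le\bar k_j/\bar h_j\le M$ for some $j$.

**Lemma 6.** (a) For $x\ge2$ and any $h$, at most $Cx(\log x)^{N-2}\log M$ points $k$ with $\langle k\rangle\le x$ are $M$-resonant with $h$. Here $C$ depends only on $N$.

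(b) If $k$ is not $M$-resonant with $h$, then either $\bar h_j<\bar k_j/M$ for all $j$, or $\langle k+h\rangle\ge2^{-N}M\langle k\rangle$.

*Proof.* (a) At most $C(x/r)(\log x)^{N-2}$ of the points have $\bar k_j=r$. This uses $N\ge2$. Sum over $\bar h_j/M\le r\le M\bar h_j$.

(b) If $\bar k_j>M\bar h_j$, then $|k_j+h_j|\ge\bar k_j/2$. If $\bar h_j>M\bar k_j$, then $|k_j+h_j|\ge M\bar k_j/2$. ∎

Let $\Lambda_B=\{k:\rho/B\le\langle k\rangle\le B\rho\}$. For fixed $B\ge2$ and fixed $M>2^NB^2$, the lemma gives:

**(S)** Uniformly in $h$, all but $o(n)$ of the points $k$ with $k,k+h\in\Lambda_B$ satisfy $\bar h_j<\bar k_j/M$ for all $j$.

### Variance profiles

**Lemma 7.** Fix $A,\delta>0$. Consider the centered Gaussian elements $Y$ of $L^2(I)$ whose covariance operator $G$ satisfies
$$\|G\|\le A/n,\qquad\langle Ge_k,e_k\rangle\le A\rho^2/(n\langle k\rangle^2)\quad\text{for all }k.$$
The set of their variance functions $g(t)=\mathbb EY(t)^2$ has a $\delta$-net in $L^1(I)$ of cardinality $e^{o(n)}$.

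*Proof.* Let $P=P_{\Lambda_B}$ and $g_B(t)=\mathbb E(PY)(t)^2$. By (2.1), $\mathbb E|Y|_2^2\le CA$ and $\mathbb E|Y-PY|_2^2\le CA/B$. So $|g-g_B|_1\le CA/\sqrt B$. Fix $B$ so that this is less than $\delta/8$.

We have $0\le g_B\le A|\Lambda_B|/n\le CAB$, and
$$\widehat g_B(h)=\sum_{k:\ k,\,k+h\in\Lambda_B}\langle Ge_k,e_{k+h}\rangle.$$
Let $Q=\{h:\langle h\rangle\le B\rho/M^N\}$. By (S), the sum has $o(n)$ terms, uniformly in $h\notin Q$. Cauchy–Schwarz gives
$$\sum_{h\notin Q}|\widehat g_B(h)|^2\le o(n)\,\|PGP\|_{HS}^2\le o(n)\,|\Lambda_B|A^2/n^2=o(1).$$
The functions $P_Qg_B$ lie in a ball of radius $CAB$ in a Hilbert space of dimension at most $CBn/M^N$. This ball has a $\delta/8$-net of cardinality at most $\exp(C'n/M^N)$, with $C'$ independent of $M$. Since $M$ is arbitrary, the lemma follows. ∎

### A determinant inequality

For a Hilbert–Schmidt operator $A$ put $\Phi(A)=\log\det(1+A^*A)$. On positive operators, $G\mapsto\log\det(1+G)$ is increasing, subadditive, and $1$-Lipschitz in trace norm. Also
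$$\Phi(UAV)\le\max(1,\|U\|\|V\|)^2\,\Phi(A).$$
From $(A+A')^*(A+A')\le(1+\tau)A^*A+(1+1/\tau)A'^*A'$ we get
$$\Phi(A+A')\le(1+\tau)\Phi(A)+(1+1/\tau)\Phi(A').$$
Optimizing in $\tau$ shows that $\Phi^{1/2}$ satisfies the triangle inequality.

Let $Jf(t)=\int_{[0,t]}f$.

**Lemma 8.** (a) For $s\ge0$, $\Phi(s\rho J)=sn+o(n)$.

(b) Fix $R$. Uniformly over measurable $v,w:I\to[0,R]$,
$$\Phi(\rho\sqrt v\,J\sqrt w)\ge n\int_I\sqrt{vw}-o(n).$$

*Proof.* Let $\tilde J$ be the Fourier multiplier with symbol $\prod_j(2\pi ik_j)^{-1}$, set to zero if some $k_j=0$. In one variable, $J-\tilde J$ has rank at most two, and both operators have singular values $O(1/k)$. Telescoping the tensor products and using (2.2) with $m=N-1$ gives $\Phi(\rho(J-\tilde J))=o(n)$. Part (a) now follows from (2.1) and
$$c_N\int_0^\infty\log\big(1+(2\pi)^{-2N}s^2/x^2\big)\,dx=s.\tag{2.3}$$
We prove (b) in three steps.

*Step 1: boxes.* Fix a large integer $B$. Partition $\mathbb Z\setminus\{0\}$ into the integer intervals $\pm[(1+1/B)^i,(1+1/B)^{i+1})$. For a nonempty product $Q'$ of $N-1$ such intervals, let $p=\min_{Q'}|k_2\cdots k_N|$. If $p\le\rho/B^3$, put $l=\lceil\rho/(B^2p)\rceil$ and form the *row* of congruent integer boxes
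$$[ml,(m+1)l)\times Q',\qquad B\le|m|\le B^3.$$
On the $m$-th box, $\langle k\rangle/\rho=(1+O(1/B))|m|/B^2$.

Let $\Omega\subset\Lambda_{2B}$ be the union of all boxes. It contains all but $o(n)$ of the points with $2/B\le\langle k\rangle/\rho\le B-C$. Indeed, each omitted point has some $\bar k_j\le B^4$, so Lemma 6(a) applies with $h=0$. On $\Omega$ we have $\langle k\rangle/\rho\le B+C$. Hence
$$|\Omega|=(1+O(1/B))\,c_NBn.\tag{2.4}$$

Put $D=\sum_Qd_QP_Q$, summed over all boxes. On the $m$-th box of a row, $d_Q$ has modulus $(2\pi)^{-N}B^2/|m|$ and the same phase as the symbol of $\tilde J$. By (2.1), $\Phi(\rho\tilde J-D)\le Cn(\log B)/B$. By the triangle inequality, it suffices to prove
$$\Phi(\sqrt vD\sqrt w)\ge n\int\sqrt{vw}-\varepsilon_Bn,\qquad\text{with }\varepsilon_B\to0\text{ as }B\to\infty.\tag{2.5}$$

*Step 2: the boxes decouple.* Let $A_v=P_\Omega vP_\Omega$ and $A_v'=\sum_QP_QvP_Q$. Then
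$$\|A_v-A_v'\|_{HS}^2=\sum_h|\hat v(h)|^2r(h),$$
where $r(h)$ counts the $k$ for which $k$ and $k+h$ lie in two different boxes.

Fix a large $M$. By (S), up to an error $o(n)$ we need only count points in boxes that contain some $k$ with $\bar k_j>M\bar h_j$ for all $j$. The $j$-th side of such a box has at least $\bar k_j/(4B^3)\ge M\bar h_j/(4B^3)$ points. Translation by $h$ therefore moves at most a fraction $4NB^3/M$ of its points out of it. As $M$ is arbitrary, $\sup_hr(h)=o(n)$.

Since $|\Omega|=O(n)$, the trace norm of $A_v-A_v'$ is $o(n)$. The same holds for $w$. As $\|D\|\le B$, two uses of the Lipschitz property give
$$\Phi(\sqrt vD\sqrt w)=\log\det(1+D^*A_vDA_w)=\sum_Q\Phi(d_Q\sqrt vP_Q\sqrt w)+o(n).$$

*Step 3: summing along a row.* The boxes of a row are translates of each other. So the operators $\sqrt vP_Q\sqrt w$ in a row are unitarily equivalent, by conjugation with characters. Their common singular values $s_1,\dots,s_{|Q|}\in[0,R]$ satisfy
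$$\sum_is_i\ge\operatorname{tr}(\sqrt vP_Q\sqrt w)=|Q|\int\sqrt{vw}.$$
By (2.3), uniformly in $s\in[0,R]$,
$$B^{-2}\sum_{B\le|m|\le B^3}\log\big(1+(2\pi)^{-2N}s^2B^4/m^2\big)\to2s/c_N\qquad(B\to\infty).$$
A row therefore contributes at least $B^2|Q|\big(\frac2{c_N}\int\sqrt{vw}-\varepsilon_B'\big)$, with $\varepsilon_B'\to0$. By (2.4), the sum of $B^2|Q|$ over the rows is $(1+O(1/B))c_Nn/2$. This proves (2.5). ∎

## 3. Proofs of Theorem 4 and Corollary 5

### A symmetric representation

For a finite measure $\mu$ on $I$, let $X_\mu$ be the centered Gaussian field with covariance $(\rho^2/n)\,\mu([0,s\wedge t])$. For a second finite measure $\nu$, put
$$\Delta(\mu,\nu)=\mathbb E\exp\Big(-\frac n2\int X_\mu^2\,d\nu\Big)=\exp\Big(-\frac12\Phi(\rho J_{\mu,\nu})\Big),$$
where $J_{\mu,\nu}:L^2(\mu)\to L^2(\nu)$ has kernel $1_{\{u\le t\}}$. We identify densities with measures. Taking adjoints and using subadditivity gives
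$$\Delta(\mu,\nu)=\Delta(\check\nu,\check\mu),\qquad\Delta(\mu,\nu+\nu')\ge\Delta(\mu,\nu)\Delta(\mu,\nu'),\tag{3.1}$$
where the check denotes reflection in the center of $I$.

Let $\mathbb E_\nu$ denote expectation under the law of $X_\mu$ tilted by $\exp(-\frac n2\int X_\mu^2\,d\nu)$. This law is centered Gaussian.

For $F$ as in (1.1), let
$$\nu_F=a_0\,dt+n^{-1}\sum_{(t,a)}a\,\delta_t,$$
where $(t,a)$ runs over a Poisson process of intensity $n\,dt\,\omega(da)$ on $I\times(0,\infty)$. Then
$$\mathbb E\exp\Big(-\frac n2\int f^2\,d\nu_F\Big)=\exp\Big(-n\int F(f)\Big).$$
Comparing characteristic functions shows that $S_n\overset d=X_{\nu_H}$. The expectation in Theorem 4 is therefore $\mathbb E\Delta(\nu_H,\nu_F)$, with the two measures independent. By (3.1), it is symmetric in $H$ and $F$.

Put
$$\bar F(g)=\mathbb EF(\sqrt gZ)=\frac{a_0g}2+\int\big(1-(1+ag)^{-1/2}\big)\,\omega(da),\qquad c_F(v)=\sup_{g\ge0}\Big(\bar F(g)-\frac{vg}2\Big).$$
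The function $\bar F$ is concave, so for $v=2\bar F'(g)$ the supremum is attained at $g$. The function $c_F$ is convex and nonincreasing. Note that
$$\tfrac12\sqrt{vw}=\inf_{\sigma>0}\Big(\frac{v\sigma^2}2+\frac w{8\sigma^2}\Big).\tag{3.2}$$
Testing the suprema at $\sigma^2$ and $1/(4\sigma^2)$ therefore gives
$$c_F(v)+c_H(w)+\tfrac12\sqrt{vw}\ge\mathcal E\qquad(v,w\ge0).\tag{3.3}$$

### Lower bound on the expectation

For a constant $v\ge0$, Jensen's inequality gives
$$\mathbb E\Delta(\mu,\nu_F)=\Delta(\mu,v)\,\mathbb E_v\exp\Big(-n\int\big[F(X_\mu)-vX_\mu^2/2\big]\Big)\ge e^{-nc_F(v)}\Delta(\mu,v).$$
Apply the same inequality to the other argument, and then Lemma 8(a). For constants $v,w$ we get
$$\mathbb E\Delta(\nu_H,\nu_F)\ge\exp\Big(-n\big[c_F(v)+c_H(w)+\tfrac12\sqrt{vw}\big]-o(n)\Big).$$
Take $v=2\bar F'(\sigma^2)$ and $w=2\bar H'(1/(4\sigma^2))$. By (3.2), the bracket is at most $\bar F(\sigma^2)+\bar H(1/(4\sigma^2))$. Now optimize in $\sigma$.

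### Upper bound on the expectation

Call $F$ *simple* if $a_0=0$ and $\omega$ has compact support in $(0,\infty)$.

**Proposition 9.** Let $F$ be simple, let $R=2\bar F'(0)$, and fix $K,\theta>0$. For large $n$ there is a family $\mathcal V$ of at most $e^{\theta n}$ measurable functions $I\to[0,R+1]$ such that, for every $\mu$ with $\mu(I)\le K$,
$$\mathbb E\Delta(\mu,\nu_F)\le e^{\theta n}\sum_{v\in\mathcal V}e^{-n\int c_F(v)}\Delta(\mu,v).$$

*Proof.* We have $|\int_{[u,\mathbf 1]}e_k|\le1/\langle k\rangle$. So the covariance operator $G_0$ of $X_\mu$ on $L^2(I)$ satisfies $\langle G_0e_k,e_k\rangle\le K\rho^2/(n\langle k\rangle^2)$.

Let $0<\varepsilon<1$. Hadamard's inequality and (2.1) give $\Delta(\mu,\varepsilon)\ge\exp(-Cn\sqrt{K\varepsilon})$. By (3.1),
$$\mathbb E\Delta(\mu,\nu_F)\le e^{Cn\sqrt{K\varepsilon}}\,\mathbb E\Delta(\mu,\varepsilon+\nu_F).\tag{3.4}$$

Let $\nu\ge\varepsilon\,dt$ be any finite measure, and let $G$ be the covariance operator under $\mathbb E_\nu$. Write $X_\mu=U\zeta$, with $\zeta$ white noise on $L^2(\mu)$ and $U:L^2(\mu)\to L^2(I)$. After tilting, the inverse covariance of $\zeta$ is at least $1+n\varepsilon U^*U$. Thus
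$$G\le U(1+n\varepsilon U^*U)^{-1}U^*.$$
In particular $G\le G_0$ and $\|G\|\le1/(n\varepsilon)$.

Fix $\delta>0$. By Lemma 7, the function $g=\mathbb E_\nu X_\mu^2$ is within $\delta$ in $L^1$ of some $g'\ge0$ from a set of size $e^{o(n)}$. *This set depends on neither $\mu$ nor $\nu$.* Let $\mathcal U$ be the set of the corresponding functions $u=2\bar F'(g')$, which take values in $[0,R]$. Pointwise,
$$\bar F(g)\ge c_F(u)+ug/2-R|g-g'|.$$

Let $q$ be a positive integer. The map $f\mapsto\int F(f)$ is Lipschitz on $L^2(I)$. Since $\|G\|\le1/(n\varepsilon)$, Gaussian concentration gives
$$\mathbb E_\nu\exp\Big(-\frac nq\int F(X_\mu)\Big)\le\exp\Big(-\frac nq\int\bar F(g)+\frac{C_Fn}{q^2\varepsilon}\Big).$$
By Jensen's inequality,
$$\exp\Big(-\frac n{2q}\int ug\Big)\le\mathbb E_\nu\exp\Big(-\frac n{2q}\int uX_\mu^2\Big).$$
Combine the last three displays and multiply by $\Delta(\mu,\nu)$. With $\eta=R\delta+C_F/(q\varepsilon)$, we obtain
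$$\mathbb E\Delta(\mu,\nu+\nu_{F/q})\le e^{n\eta/q}\sum_{u\in\mathcal U}e^{-\frac nq\int c_F(u)}\Delta(\mu,\nu+u/q).\tag{3.5}$$

The measure $\nu_F$ is a sum of $q$ independent copies of $\nu_{F/q}$. Apply (3.5) to each copy in turn, conditionally on the remaining ones. This gives
$$\mathbb E\Delta(\mu,\varepsilon+\nu_F)\le e^{n\eta}\sum_{u_1,\dots,u_q\in\mathcal U}e^{-\frac nq\sum_i\int c_F(u_i)}\Delta(\mu,v),\qquad v=\varepsilon+\frac1q\sum_iu_i.$$
Convexity and monotonicity give $q^{-1}\sum_ic_F(u_i)\ge c_F(v)$. Choose $\varepsilon$ small, then $q$ large and $\delta$ small. There are $e^{o(n)}$ terms, so (3.4) completes the proof. ∎

Suppose first that $F$ and $H$ are simple. By Chernoff's bound, $\mathbb P(\nu_H(I)>K)\le e^{-n\mathcal E}$ for some $K$. Apply Proposition 9 to $\nu_F$. Then use the symmetry in (3.1) to apply it to $\nu_H$. Since $\Delta\le1$, we get
$$\mathbb E\Delta(\nu_H,\nu_F)\le e^{-n\mathcal E}+e^{4\theta n}\sup_{v,w}e^{-n\int[c_F(v)+c_H(w)]}\Delta(w,v),$$
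where $v,w$ are bounded by a constant independent of $n$. By Lemma 8(b) and (3.3), the supremum is at most $e^{-n\mathcal E+o(n)}$. As $\theta$ is arbitrary, the theorem holds for simple functions.

For general $F$, let $F_j$ be the simple function given by the measure $\omega|_{[1/j,j]}+a_0j\delta_{1/j}$. Then $F_j\uparrow F$. Define $H_j$ in the same way. Replacing $F$ by $F_j$ increases the expectation, and by symmetry so does replacing $H$ by $H_j$.

The functions $\bar F_j(\sigma^2)+\bar H_j(1/(4\sigma^2))$ are continuous on the compact space $[0,\infty]$. They increase to the continuous, possibly infinite, extension of $\bar F(\sigma^2)+\bar H(1/(4\sigma^2))$. Their minima therefore increase to $\mathcal E$. This proves Theorem 4. ∎

*Proof of Corollary 5.* Take $H=|x|^\alpha$ and $F=s|x|^p$. Then (GE) applies to $\zeta_n=-|a_nX|_p^p$ with
$$\phi(s)=-\inf_\sigma\big(sm_p\sigma^p+m_\alpha(2\sigma)^{-\alpha}\big).$$
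At the minimizer, $\phi'(s)=-m_p\sigma^p$. Choosing $s$ so that $m_p\sigma^p=1$ gives
$$\log\mathbb P(|X|_p<1/a_n)\sim-nm_\alpha(m_p^{1/p}/2)^\alpha.$$
Finally, $n\sim\psi(a_n)$. ∎

## 4. Proof of Theorem 1

Let $1<\alpha\le2$ and $H=|x|^\alpha$. We prove
$$\|L\|_n\sim\|L^*\|_n\sim(e\alpha\kappa)^{-1/\alpha}a_n.\tag{4.1}$$
By monotonicity, it is enough to consider integers $n$.

Given (4.1), apply (GE) to $\zeta_n=\log(L/a_n)$, with $\phi(s)=\frac s\alpha\log\frac s{e\alpha\kappa}$. This yields
$$n^{-1}\log\mathbb P(L>xa_n)\to-\kappa x^\alpha\qquad(x>0),\tag{4.2}$$
and the same for $L^*$. The case $x=1$ is Theorem 1.

### 4.1. Preliminaries

We use two standard facts [E, GH]. The first is scaling: with $r=\prod_jr_j$,
$$\big(L^x(\textstyle\prod_j[0,r_j])\big)_x\overset d=\big(r^{1-1/\alpha}L^{xr^{-1/\alpha}}(I)\big)_x.\tag{4.3}$$
The second is the moment formula
$$\mathbb EL^x(T)^n=\int_{T^n}f_{\mathbf t}(x,\dots,x)\,d\mathbf t,$$
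where $f_{\mathbf t}$ is the density of $(X(t_1),\dots,X(t_n))$.

**Lemma 10.** Let $0<4\gamma<\alpha-1$ and
$$\Xi=\sup_{0<|x-y|\le1}\frac{|L^x(I)-L^y(I)|}{|x-y|^\gamma}.$$
Then $\|\Xi\|_n\le Cn$ and $\|L^*\|_n\le(1+o(1))\|L\|_n+C<\infty$.

*Proof.* Let $l^x$ be the local time on $[0,1]$ of the one-parameter process. Fourier inversion and time ordering, as in [C, §2], give for even $n$
$$\mathbb E(l^x-l^y)^n\le e\,n!\int_{\mathbb R^n}\prod_{j=1}^n\frac{|e^{i(v_j-v_{j-1})(x-y)}-1|}{1+|v_j|^\alpha}\,dv,\qquad v_0=0.$$
The numerator is at most $2|x-y|^{2\gamma}(1+|v_j|)^{2\gamma}(1+|v_{j-1}|)^{2\gamma}$. So $\|l^x-l^y\|_n\le Cn|x-y|^{2\gamma}$. Similarly $\|l^x\|_n\le Cn$.

On a coordinate line whose fixed coordinates have product $r$, the sheet is $r^{1/\alpha}$ times the one-parameter process. Since $1+2\gamma<\alpha$, Minkowski's inequality over these lines gives the same two bounds for $L^x(I)$. The same argument applies to slabs, so Kolmogorov's criterion makes $L^x([0,t]^N)$ jointly continuous.

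By Kolmogorov's chaining argument, the $\gamma$-Hölder seminorm $\Xi_j$ of $L^\cdot(I)$ on $[j-1,j+1]$ satisfies $\|\Xi_j\|_n\le Cn$, uniformly in $j$. It vanishes if $|j|>X^*+2$, where $X^*=\sup_I|X|$. Cairoli's maximal inequality gives $\mathbb E(X^*)^q<\infty$ for $1<q<\alpha$. Hence
$$\mathbb E\Xi^n\le\sum_{i\ge0}\big(C2^i\sup_j\mathbb E\Xi_j^{2n}\big)^{1/2}\,\mathbb P(X^*+2\ge2^i)^{1/2}\le(Cn)^n.$$

Realize $X$ as $X_{\nu_H}/a_n$. Given $\nu_H$, the vector $(X(t_i))$ is Gaussian, with a covariance matrix $G$ that increases with $\nu_H$. We have $\mathbf 1^TG^{-1}\mathbf 1\ge1/G_{11}$. By Harris's inequality [LP], a decreasing and an increasing function of a Poisson process are negatively correlated. Therefore
$$\int f_{\mathbf t}(x,\dots,x)\,dx\le\mathbb E\big[\det(2\pi G)^{-1/2}\sqrt{2\pi G_{11}}\big]\le f_{\mathbf t}(0)\,\pi\,\mathbb E|X(t_1)|.$$
Thus $\mathbb E\int L^x(I)^n\,dx\le C\,\mathbb EL^n$. Finally, for $h\le1$,
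$$L^*\le\Big(h^{-1}\int L^x(I)^n\,dx\Big)^{1/n}+\Xi h^\gamma.$$
Take $h=n^{-1/\gamma}$. ∎

It remains to prove (4.1) for $L$. Put $y_\xi=b^{-1}\sum_i\xi_i1_{[0,t_i]}$. By Fourier inversion,
$$\mathbb E(L^0(T)/a_n)^n=\int_{T^n}p_{\mathbf t}\,d\mathbf t,\qquad p_{\mathbf t}=(2\pi)^{-n}\int_{\mathbb R^n}e^{-n|y_\xi|_\alpha^\alpha}\,d\xi.\tag{4.4}$$
The map $\xi\mapsto y_\xi$ is injective for almost every $\mathbf t$.

### 4.2. Lower bound

Let $G$ be the Gram matrix of the functions $b^{-1}1_{[0,t_i]}$. If $\xi$ is centered Gaussian with covariance $(s^2/n)G^{-1}$, then $\mathbb E|y_\xi|_2^2=s^2$. By concavity, $\mathbb E|y_\xi|_\alpha^\alpha\le m_\alpha s^\alpha$. Jensen's inequality with this trial density gives
$$p_{\mathbf t}\ge\Big(\frac{es^2}{2\pi n}\Big)^{n/2}e^{-nm_\alpha s^\alpha}(\det G)^{-1/2}.$$
The Fredholm series of $\det(1+4\rho^2JJ^*)$ has nonnegative terms. Its $n$-th term and Lemma 8(a) give
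$$\frac{(4n^2)^n}{n!}\int_{I^n}\det G\,d\mathbf t\le e^{2n+o(n)}.$$
By Jensen's inequality again, $\int(\det G)^{-1/2}d\mathbf t\ge(4n/e)^{n/2}e^{-o(n)}$. Thus
$$\liminf\|L\|_n/a_n\ge\sqrt{2/\pi}\,s\,e^{-m_\alpha s^\alpha}.$$
For $s=(\alpha m_\alpha)^{-1/\alpha}$, the right side is $(e\alpha\kappa)^{-1/\alpha}$.

### 4.3. Upper bound for the smoothed local time

Let $\varphi_\varepsilon$ be the density of $\varepsilon Z$, and put $L_\varepsilon=\int_I\varphi_\varepsilon(a_nX(t))\,dt$. Apply Theorem 4 with $F=\lambda(\varphi_\varepsilon(0)-\varphi_\varepsilon)$. With $x=1/(\sqrt{2\pi}\sigma)$, we have $\mathbb E\varphi_\varepsilon(\sigma Z)\le x$ and $\mathbb E|Z/(2\sigma)|^\alpha=\kappa x^\alpha$. Hence
$$\lim n^{-1}\log\mathbb Ee^{n\lambda L_\varepsilon}\le\sup_{x>0}(\lambda x-\kappa x^\alpha).$$
For $\lambda=(\alpha\kappa)^{1/\alpha}$, the supremum is $1-1/\alpha$. Since $x^n\le(e\lambda)^{-n}e^{n\lambda x}$, we obtain
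$$\limsup\|L_\varepsilon\|_n\le(e\alpha\kappa)^{-1/\alpha}\qquad\text{for every }\varepsilon>0.\tag{4.5}$$

### 4.4. Removing the smoothing

Fix small $\theta,\eta>0$ and put $T=[\eta,1-\eta]^N$. We first add a small Gaussian field to $a_nX$, and then use it to control conditional variances.

For $k\in\mathbb N^N$, let
$$\mathsf c_k(t)=\prod_j\sqrt2\cos\pi k_jt_j,\qquad\mathsf s_k(t)=\prod_j\sqrt2\sin\pi k_jt_j.$$
Both systems are orthonormal, and $J\mathsf c_k=\mathsf s_k/(\pi^N\langle k\rangle)$. For a number $r$ chosen below, put
$$\mathcal Q(y)=\sum_kq_k\langle y,\mathsf c_k\rangle^2,\qquad q_k=\min(1,\rho/\langle k\rangle)^{2r}.$$

**Step 1.** *There are $0<r<1/2$ and $A$, independent of $n$, such that the unit ball $U_\alpha$ of $L^\alpha(I)$ is covered by at most $e^{\theta n}$ sets of $\sqrt{\mathcal Q}$-diameter at most $A$.*

Since $U_2\subset U_\alpha$, we may assume $\alpha<2$. Fix $1<p<\alpha$ and put $\beta=(\alpha/p-1)/(1-\alpha/2)>0$. Splitting a function at height $s^{2/(2-\alpha)}$ shows that $U_\alpha\subset sU_2+s^{-\beta}U_p$ for all $s>0$.

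Let $\Pi_j$ project onto the span of $\{\mathsf c_k:\langle k\rangle\le2^j\rho\}$. Its rank satisfies $D_j\le Cn2^j(1+j)^{N-1}$. Since the $\mathsf c_k$ are uniformly bounded, the Gaussian width of $\Pi_jU_p$ is
$$\mathbb E\Big|\sum_{\langle k\rangle\le 2^j\rho}Z_k\mathsf c_k\Big|_{p/(p-1)}\le C\sqrt{D_j},$$
where the $Z_k$ are independent standard normal variables. Sudakov's inequality [LT] says that a set of Gaussian width $w$ is covered by at most $\exp(Cw^2/\delta^2)$ Euclidean balls of radius $\delta$. So $\Pi_jU_\alpha$ is covered by $\mathcal N_j\le\exp(CD_js^{-2-2\beta})$ balls of radius $2s$.

Choose $1/(2+2\beta)<r'<r<1/2$ and take $s=A_02^{jr'}$. Then $\sum_{j\ge0}\log\mathcal N_j\le\theta n$ if $A_0$ is large. Intersect the preimages of these covers. Since $\mathcal Q(y)\le\sum_{j\ge0}4^{-r(j-1)}|\Pi_jy|_2^2$, each resulting set has $\sqrt{\mathcal Q}$-diameter at most $CA_0$.

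**Step 2: adding a Gaussian field.** Let $K=\{\xi:|y_\xi|_\alpha\le1\}$ and $E=\{\xi:\mathcal Q(y_\xi)\le A^2\}$. By Step 1, $K$ is covered by at most $e^{\theta n}$ translates of $E$. Both sets are convex and symmetric, so the Brunn–Minkowski inequality gives $|K\cap(x+E)|\le|K\cap E|$. Hence $|K|\le e^{\theta n}|K\cap E|$.

With $s=\alpha^{-1/\alpha}\le1$, Stirling's formula gives
$$\int e^{-n|y_\xi|_\alpha^\alpha}d\xi=\frac{\Gamma(1+n/\alpha)}{n^{n/\alpha}}|K|\le e^{2\theta n}e^{-ns^\alpha}|s(K\cap E)|\le e^{3\theta n}\int e^{-n|y_\xi|_\alpha^\alpha-\theta n\mathcal Q(y_\xi)/A^2}d\xi.$$
That is, $p_{\mathbf t}\le e^{3\theta n}p'_{\mathbf t}$, where $p_{\mathbf t}'$ is the density at zero of $(a_nX(t_i)+Y(t_i))_i$. Here $Y$ is independent of $X$ and
$$Y=\sum_k\sqrt{\gamma_k}\,Z_k\mathsf s_k,\qquad\gamma_k=\frac{2\theta}{A^2\pi^{2N}}\cdot\frac{q_k\rho^2}{n\langle k\rangle^2}.$$

**Step 3.** *Let $\sigma^2(t)$ be the conditional variance of $Y(t)$ given at most $n$ values of $Y$. Uniformly in $n$ and in the conditioning points,*
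$$\int_T\sigma^{-1}1_{\{\sigma^2\le\varepsilon\}}\,dt\le\delta_\varepsilon,\qquad\text{where }\delta_\varepsilon\to0\text{ as }\varepsilon\to0.\tag{4.6}$$

For $x\ge1$, let $\mathbf s(t)=(\mathsf s_k(t))_{\langle k\rangle\le x\rho}$. For $\eta\le u\le1-\eta$ and all $m\ge1$, we have $\sum_{k\le m}2\sin^2\pi ku\ge c_\eta m$. Indeed, the first term is bounded below and the sum is $m+O_\eta(1)$. Applying this in each coordinate gives $|\mathbf s(t)|^2\ge cxn$ on $T$.

Let $\Pi$ project onto the span of the vectors $\mathbf s(t_i)$ at the conditioning points. Since $\gamma_k\ge cx^{-2-2r}/n$ for $\langle k\rangle\le x\rho$,
$$\sigma^2(t)\ge cn^{-1}x^{-2-2r}\big(|\mathbf s(t)|^2-|\Pi\mathbf s(t)|^2\big).$$
By orthonormality, $\int_I|\Pi\mathbf s(t)|^2dt\le n$. For $V=\{t\in T:\sigma^2(t)\le s\}$ we therefore get
$$s|V|\ge cx^{-2-2r}(cx|V|-1).$$
Taking $x=C/|V|$ yields $|V|\le Cs^{1/(1+2r)}$. The exponent exceeds $1/2$, which proves (4.6).

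**Step 4: comparison with $L_\varepsilon$.** Given $\nu_H$, let $G$ be the covariance matrix of $(X_{\nu_H}(t_i)+Y(t_i))_i$. Then $p_{\mathbf t}'=\mathbb E\det(2\pi G)^{-1/2}$.

Choose a set $S\subset\{1,\dots,n\}$ maximizing $\varepsilon^{-|S|}\det G_S$, where $G_S$ is the principal submatrix and $\det G_\varnothing=1$. Maximality gives
$$\det(G_S+\varepsilon^2)=\sum_{S'\subset S}\varepsilon^{2|S\setminus S'|}\det G_{S'}\le(1+\varepsilon)^n\det G_S.$$
For $i\notin S$, let $\sigma_i^2$ be the conditional variance of the $i$-th coordinate, given those in $S$ and those with smaller index. Maximality also gives $\sigma_i^2\le\det G_{S\cup\{i\}}/\det G_S\le\varepsilon$. Summing over all possible $S$, we find
$$\det(2\pi G)^{-1/2}\le(1+\varepsilon)^{n/2}\sum_S\det\big(2\pi(G_S+\varepsilon^2)\big)^{-1/2}\prod_{i\notin S}\sigma_i^{-1}1_{\{\sigma_i^2\le\varepsilon\}}.$$

Each $\sigma_i^2$ is at least the corresponding conditional variance for $Y$ alone. So we can integrate over $t_i\in T$, $i\notin S$, in decreasing order of $i$, using (4.6). Removing $Y$ increases the remaining determinant factor. The expected integral of that factor is thus at most $\mathbb EL_\varepsilon^{|S|}$. Hence
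$$\int_{T^n}p_{\mathbf t}'\,d\mathbf t\le(1+\varepsilon)^{n/2}\,\mathbb E(L_\varepsilon+\delta_\varepsilon)^n.$$

Combine this with (4.4), Step 2 and (4.5). Letting $\varepsilon\to0$ and then $\theta\to0$ gives
$$\limsup\|L^0(T)\|_n/a_n\le(e\alpha\kappa)^{-1/\alpha}.$$
Finally, $[0,1-\eta]^N$ is covered by $T$ and the $N$ slabs $\{t\in I:t_j\le\eta\}$. By (4.3),
$$\big((1-\eta)^{N(1-1/\alpha)}-N\eta^{1-1/\alpha}\big)\|L\|_n\le\|L^0(T)\|_n.$$
Letting $\eta\to0$ completes the proof of (4.1), and of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $f(t)=\kappa^{-1/\alpha}t^{N(1-1/\alpha)}a_{\log\log t}$. We must show that both local times, divided by $f(t)$, have upper limit one. By (4.2) and (4.3),
$$\mathbb P\big(L^0([0,t]^N)>\theta f(t)\big)=(\log t)^{-\theta^\alpha+o(1)},\tag{5.1}$$
and the same holds for the supremum over $x$. The upper bound follows from the Borel–Cantelli lemma along geometric sequences, monotonicity in $t$, and regular variation of $f$.

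For the lower bound, fix $\theta<1$ and $\delta>0$ with $(1+\delta)\theta^\alpha<1$. Let $t_k=\exp(k^{1+\delta})$ and $\eta_k=t_{k-1}/t_k\le e^{-k^\delta}$. Let $Y_k$ be the local time on $[t_{k-1},t_k]^N$ at the level $X(t_{k-1}\mathbf 1)$. It depends only on the restriction of $\mathsf M$ to $[0,t_k]^N\setminus[0,t_{k-1}]^N$. So the $Y_k$ are independent.

Fix $x$ and put $x_k=xt_k^{-N/\alpha}$. The variable $t_k^{-N(1-1/\alpha)}|Y_k-L^x([0,t_k]^N)|$ has the law of
$$\big|L^{X(\eta_k\mathbf 1)}([\eta_k,1]^N)-L^{x_k}(I)\big|.$$
When $|X(\eta_k\mathbf 1)-x_k|\le1$, this is at most
$$\sum_{j=1}^N\sup_yL^y(\{s\in I:s_j\le\eta_k\})+\Xi\,|X(\eta_k\mathbf 1)-x_k|^\gamma.$$
By (4.3), Lemma 10 and Markov's inequality, the variable exceeds one with probability at most $C(\eta_k+|x_k|)^c$. These probabilities are summable.

The case $x=0$ and (5.1) show that $\sum_k\mathbb P(Y_k>\theta f(t_k))=\infty$. By independence, these events occur infinitely often. The summability for general $x$ then gives $\limsup L^x([0,t_k]^N)/f(t_k)\ge\theta$ almost surely. Let $\theta\uparrow1$. ∎

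## 6. Proof of Theorem 3

Put $T=[1,2]^N$ and $\ell=\log n$. Let $G$ be the covariance matrix of the scalar Brownian sheet at $t_1,\dots,t_n$. Then
$$\mathbb E\mathcal L^n=\int_{T^n}\det(2\pi G)^{-d/2}\,d\mathbf t.$$
We prove
$$\|\mathcal L\|_n\asymp u_n:=(n\ell^2)^{d/2}\ell^{-2N}.\tag{6.1}$$
Markov's inequality then gives $\mathbb P(\mathcal L>Cu_n)\le e^{-n}$. The Paley–Zygmund inequality for $\mathcal L^n$ gives $\mathbb P(\mathcal L>cu_n)\ge e^{-Cn}$. Inverting $u_n$ proves the theorem.

### Lower bound

Let $\varepsilon=\ell^{-2}$ and $T'=[1,1+\varepsilon]^N$. On $[1,1+\varepsilon]$, the kernel $s\wedge t$ is a rank one perturbation of the Brownian kernel. Its eigenvalues therefore satisfy $\lambda_0\le2\varepsilon$ and $\lambda_k\le\varepsilon^2/k^2$ for $k\ge1$.

Let $\mathcal K$ be its $N$-th tensor power, and put $z=n^2\ell^{2N+2}$. Group the eigenvalues by their number $j$ of nonzero indices. By (2.2),
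$$\log\det(1+z\mathcal K)\le C\ell+C\sum_{j=1}^N\sqrt{z\varepsilon^{N+j}}\,\ell^{j-1}\le Cn.$$
The Fredholm series gives $\int_{T'^n}\det G\le n!\,z^{-n}e^{Cn}$. So the average of $\det G$ over $T'^n$ is at most $(C/(n\ell^2))^n$. Since $|T'|=\ell^{-2N}$, Jensen's inequality gives $\|\mathcal L\|_n\ge cu_n$.

### Upper bound

Let $\sigma^2(t)$ be the conditional variance of the scalar sheet given its values at no more than $n$ points of $T$. Since $\det G$ is a product of such variances, it suffices to prove $\int_T\sigma^{-d}\le Cu_n$. Put
$$V(s)=|\{t\in T:\sigma^2(t)\le s\}|,\qquad s_-=1/(n\ell^2),\qquad s_+=\ell^{2N}s_-.$$

On $T$, the sheet is the sum of an additive Brownian motion started at $\mathbf 1$ and an independent field. So for each $j$, $\sigma^2(t)$ is at least half the distance from the $j$-th coordinate of $t$ to a fixed set of at most $n+1$ numbers. This is the sectorial local nondeterminism of [KX]. It gives $V(s)\le(Cns)^N$. We will also prove
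$$\int_{s_-}^{s_+}V(s)s^{-2}\,ds\le Cn\ell^{2-2N}.\tag{6.2}$$

Split $\int_T\sigma^{-d}=\frac d2\int_0^\infty V(s)s^{-d/2-1}ds$ at $s_-$ and $s_+$. The three pieces are at most constant multiples of
$$n^Ns_-^{N-d/2},\qquad s_-^{1-d/2}\,n\ell^{2-2N},\qquad s_+^{-d/2}.$$
For $2\le d<2N$, each is at most $u_n$.

*Proof of (6.2).* Let $\xi$ be a finitely supported signed measure on $[1,2]$. Integration by parts and Bessel's inequality give
$$\sum_{k\ne0}k^{-2}|\hat\xi(k)|^2\le C\Big(\xi([1,2])^2+\int_1^2\xi([u,2])^2du\Big)=C\iint(s\wedge t)\,d\xi\,d\xi.$$
Let $Q_j=\{k\in(\mathbb Z\setminus\{0\})^N:4^j\le\langle k\rangle\le2\cdot4^j\}$ and $D_j=|Q_j|$. Let $P_j=P_{Q_j}$, acting on $L^2(T)$. Taking tensor products, the covariance of the sheet on $T$ dominates
$$c_0\sum_j16^{-j}\sum_{k\in Q_j}e_k(s-t)$$
as a positive definite kernel, for some $c_0>0$. Put
$$A_j=\{t\in T:\sigma^2(t)\le c_016^{-j}D_j/8\}.$$

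Only $O(\log\ell)$ consecutive values of $j$ are needed for these thresholds to span $[s_-,s_+]$. For those $j$ we have $D_j\asymp4^j\ell^{N-1}$. The integral in (6.2) is therefore at most $C\ell^{2-2N}\sum_jD_j|A_j|$.

Split these indices into $O(1)$ windows, within each of which $4^{|i-j|}\le\ell^{1/4}$. A window has at most $\log\ell$ indices. From now on all indices lie in one window. It suffices to show that $\Sigma:=\sum_jD_j|A_j|\le4n$.

Let $\mathcal T=\sum_j4^{-j}P_j$, and write $\mathcal Tf(t)=\langle f,x_t\rangle$. Let $\Pi$ project onto the span of the $x_t$ at the conditioning points. Then $\Pi$ has rank at most $n$, and $\sigma^2(t)\ge c_0\|(1-\Pi)x_t\|^2$. Hence
$$\|4^j1_{A_j}\mathcal T(1-\Pi)\|_{HS}^2\le D_j|A_j|/8.\tag{6.3}$$

Put $U_j=1_{A_j}P_j$, so that $\|U_j\|_{HS}^2=D_j|A_j|$. Multiply the operator in (6.3) on the right by $P_j$. This shows that the squared singular values of $U_j$ after the $n$-th sum to at most $D_j|A_j|/8$. Let $E_j$ be the spectral projection of $U_jU_j^*$ for $[1/\log\ell,\infty)$. Then
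$$\|E_jU_j\|_{HS}^2\ge\tfrac78D_j|A_j|-n/\log\ell.\tag{6.4}$$

Let $i\ne j$. If $k\in Q_j$ and $k+h\in Q_i$, then the ratio $\langle k+h\rangle/\langle k\rangle$ lies outside $(1/2,2)$ and is at most $2\ell^{1/4}$. By Lemma 6(b), $k$ is $\ell$-resonant with $h$. Lemma 6(a), Parseval's identity and $E_j\le(\log\ell)\,U_jU_j^*$ now give
$$\|E_j1_{A_j}P_i\|_{HS}^2\le(\log\ell)\|P_j1_{A_j}P_i\|_{HS}^2\le C\frac{(\log\ell)^2}\ell D_j|A_j|.\tag{6.5}$$

Consider the operators $\mathcal S=(4^jE_j1_{A_j}\mathcal T)_j$ and $\mathcal S_0=(E_jU_j)_j$ from $L^2(T)$ to $\bigoplus_jL^2(T)$. By (6.5),
$$\|\mathcal S-\mathcal S_0\|_{HS}^2\le C\ell^{-1/2}(\log\ell)^2\,\Sigma.$$
The projections $P_j$ are mutually orthogonal, so $\|\mathcal S_0\|\le1$ and $\|\mathcal S_0\Pi\|_{HS}^2\le n$. Using (6.4) on the left and (6.3) on the right,
$$\tfrac78\Sigma-2n\le\|\mathcal S_0(1-\Pi)\|_{HS}^2\le\big(\tfrac14+o(1)\big)\Sigma.$$
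Thus $\Sigma\le4n$. This proves (6.2), and with it Theorem 3. ∎
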